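\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bT}{\bm{T}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bz}{\bm{0}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ind}{index}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the spectral radius formula]{A Short Proof of the Spectral Radius Formula \\ for the Generalized Spherical Aluthge Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bT$ be a commuting $d$--tuple of Hilbert space operators, and let $\Delta_t(\bT)$ be its generalized spherical Aluthge transform. Benhida, Curto, Lee and Yoon proved that, for $0<t<1$, the norms of the iterates $\Delta_t^{(n)}(\bT)$ converge to the joint spectral radius of $\bT$. We give a short proof. The scalar inequality $x^t\le 1-t+tx$ bounds $\|\Delta_t(\bT)^k\|_2^2$ by an average of $\|\bT^{k-1}\|_2^2$, $\|\bT^{k}\|_2^2$ and $\|\bT^{k+1}\|_2^2$, and we sum this bound over $k$. The argument needs neither the inequalities of Heinz and McIntosh nor the invariance of the spectrum. It has no case distinctions, and it gives an explicit error estimate. We also derive the spectral picture of $\Delta_t(\bT)$ directly from the Koszul complex.
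\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

Let $\cH\neq\{0\}$ be a complex Hilbert space. The Aluthge transform \cite{Alu} sends a bounded operator with polar decomposition $T=V|T|$ to $|T|^{1/2}V|T|^{1/2}$. Its spherical version for tuples goes back to R.E. Curto and J. Yoon \cite{CuYo}. Given a $d$--tuple $\bT=(T_1,\dots,T_d)$ of bounded operators on $\cH$, regard it as a column operator $\cH\to\cH^d$ and take its polar decomposition:
\[
T_i=V_iP,\qquad P:=\sqrt{T_1^*T_1+\cdots+T_d^*T_d}.
\]
Here the column $\bV=(V_1,\dots,V_d)$ is a partial isometry with kernel $\ker P$. The norm of the column $\bT$ is $\|\bT\|_2:=\|P\|$. For $0\le t\le1$, the \textit{generalized spherical Aluthge transform} of $\bT$ is
\[
\Delta_t(\bT):=(P^tV_1P^{1-t},\dots,P^tV_dP^{1-t})\qquad(P^0:=I),
\]
and $\Delta_t^{(n)}$ stands for the $n$--th iterate of $\Delta_t$.

In \cite{BCLY}, C. Benhida, R.E. Curto, S.H. Lee and J. Yoon described the joint spectra of $\Delta_t(\bT)$ and showed that the iterates of $\Delta_t$ compute the joint spectral radius. We give simpler proofs of both results. We begin with the spectra, whose definitions are recalled in Section \ref{Notation}.

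\begin{theorem}[{cf. \cite[Theorems 1.1--1.3]{BCLY}}]\label{picture}
Let $\bT$ be a commuting $d$--tuple, let $0<t\le1$, and put $\bS:=\Delta_t(\bT)$. Then $\bS$ is commuting, and the following hold for $k=0,\dots,d$.
\begin{itemize}
\item[(i)] $\bS$ and $\bT$ have the same Taylor, Taylor essential, Harte and point spectra, and $\ind(\bS-\bl)=\ind(\bT-\bl)$ for all $\bl\notin\sigma_{Te}(\bT)$.
\item[(ii)] $\sigma_{\delta,k}(\bT)\subseteq\sigma_{\delta,k}(\bS)\subseteq\sigma_{\delta,k}(\bT)\cup\{\bz\}$.
\item[(iii)] $\sigma_{\pi,k}(\bS)\subseteq\sigma_{\pi,k}(\bT)\subseteq\sigma_{\pi,k}(\bS)\cup\{\bz\}$. If $t<1$, then $\sigma_{\pi,k}(\bS)=\sigma_{\pi,k}(\bT)$.
\end{itemize}
\end{theorem}

For $k=0$, parts (ii) and (iii) concern the right and left spectra. The arXiv version of \cite{BCLY} states the equality in (iii) for $t=1$ as well, but there it can fail.

\begin{example}
Let $C$ be a positive, injective, non-invertible operator on a Hilbert space $\mathcal{E}$. On $\mathcal{E}\oplus\mathcal{E}\oplus\cdots$, let $V$ be the unilateral shift and let $P:=C\oplus I\oplus I\oplus\cdots$. Then $T:=VP$ is not bounded below, whereas $\Delta_1(T)=PV=V$ is an isometry. Thus $0\in\sigma_\ell(T)\setminus\sigma_\ell(\Delta_1(T))$. \qed
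\end{example}

Our main concern is the formula for the joint spectral radius
\[
r_T(\bT):=\max\{\|\bl\|_2:\bl\in\sigma_T(\bT)\}.
\]
For one operator and $t=\frac12$ it is due to T. Yamazaki \cite{Ya}, and D. Wang \cite{Wang} simplified the proof. T.Y. Tam \cite{Tam} treated invertible operators for $0<t<1$, and K. Feki and T. Yamazaki \cite{FeYa} treated commuting tuples for $t=\frac12$. The general case is \cite[Theorem 1.8]{BCLY}; see \cite{Sta} for a recent application. We prove it together with an error estimate. Below, $\bT^k$ is the $d^k$--tuple of all products $T_{i_1}\cdots T_{i_k}$.

\begin{theorem}\label{main}
Let $\bT$ be a commuting $d$--tuple and let $0<t<1$. Then the sequence $\|\Delta_t^{(n)}(\bT)\|_2$ is non-increasing, and
\begin{equation}\label{formula}
\lim_{n\to\infty}\|\Delta_t^{(n)}(\bT)\|_2=r_T(\bT).
\end{equation}
Moreover, for every $\rho>r_T(\bT)$ and $n\ge1$,
\begin{equation}\label{estimate}
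\|\Delta_t^{(n)}(\bT)\|_2^2\le\rho^2\Bigl(1+\frac{1}{n\,t(1-t)}\sum_{k=1}^\infty\frac{\|\bT^k\|_2^2}{\rho^{2k}}\Bigr).
\end{equation}
\end{theorem}

The shortest earlier argument known to us is Wang's, and the proofs in \cite{FeYa} and \cite{BCLY} follow its plan. One operator inequality of Heinz--McIntosh type shows that $\|(\Delta_t^{(n)}(\bT))^k\|_2$ decreases in $n$ for each $k$. A second one links neighboring values of $k$. An induction on $k$ then identifies all the limits. In \cite{BCLY} this takes nine lemmas, with separate arguments for $t\le\frac12$, for $t\ge\frac12$ and for $r_T(\bT)=0$, and it uses the invariance of the Taylor spectrum and the spectral mapping theorem.

We replace this plan by one estimate. If $F(\bT):=\sum_{k\ge1}\|\bT^k\|_2^2$ is finite, then the arithmetic--geometric mean inequality gives
\begin{equation}\label{descent}
F(\Delta_t(\bT))\le F(\bT)-t(1-t)\bigl(\|\bT\|_2^2-1\bigr).
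\end{equation}
Since $F\ge0$, the norms of the iterates cannot stay above any number larger than $1$, and scaling finishes the proof. The only theorem we quote for this is Gelfand's formula for commuting tuples (Lemma \ref{MS}), which \cite{FeYa} and \cite{BCLY} also use.

Section \ref{Notation} fixes the notation. Theorem \ref{picture} is proved in Section \ref{SpecPic} and Theorem \ref{main} in Section \ref{JointSpecRad}. Section \ref{JointSpecRad} depends only on Subsection \ref{products}, so it can be read first.

\section{Notation and Preliminaries}\label{Notation}

\subsection{Products of tuples}\label{products}
We identify each finite tuple $\bX$ with its column operator and write $\|\bX\|_2$ for the norm of that column. A single operator counts as a $1$--tuple. The product $\bX\bY$ is the tuple of all $X_iY_j$, in lexicographic order, and $\bX^0:=I$. This product is associative. Applying the relations $\sum_i\|X_iz\|^2\le\|\bX\|_2^2\|z\|^2$ and $\|Pz\|^2=\sum_i\|T_iz\|^2$ to $z=Y_jx$ and summing over $j$, we get
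\begin{equation}\label{norms}
\|\bX\bY\|_2\le\|\bX\|_2\|\bY\|_2,\qquad\|P\bY\|_2=\|\bT\bY\|_2 .
\end{equation}
In this notation $\bT=\bV P$, $\|\bV\|_2\le1$ and $\Delta_t(\bT)=P^t\bV P^{1-t}$, so that
\begin{equation}\label{powers}
\Delta_t(\bT)^k=P^t\,\bT^{k-1}\bV P^{1-t}\qquad(k\ge1).
\end{equation}
By submultiplicativity, the limit $r(\bX):=\lim_k\|\bX^k\|_2^{1/k}$ exists for every tuple $\bX$, and $r(\bX)\le\|\bX\|_2$.

\begin{lemma}[V. M\"uller and A. So\l tysiak \cite{MuSo}; see also \cite{ChZe}]\label{MS}
If $\bT$ is a commuting tuple of Hilbert space operators, then $r_T(\bT)=r(\bT)$.
\end{lemma}

\subsection{Joint spectra}
Let $\bT$ be commuting, and let $E_i$ be exterior multiplication by the $i$--th basis vector on $\Lambda\mathbb{C}^d$. The Koszul complex $K(\bT,\cH)$ \cite{Tay} consists of the spaces $\cH\otimes\Lambda^q\mathbb{C}^d$ and the boundary map $D_{\bT}:=\sum_iT_i\otimes E_i$. We give its cohomology spaces $H^q(\bT)$ the quotient topology. Thus $H^{q+1}(\bT)$ is Hausdorff exactly when the boundary map leaving stage $q$ has closed range. The tuple $\bT$ is \textit{Fredholm} if every $H^q(\bT)$ is finite dimensional, and then $\ind\bT:=\sum_q(-1)^q\dim H^q(\bT)$. A point $\bl\in\mathbb{C}^d$ belongs to
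\begin{itemize}
\item the Taylor spectrum $\sigma_T(\bT)$ if $H^q(\bT-\bl)\ne0$ for some $q$;
\item the Taylor essential spectrum $\sigma_{Te}(\bT)$ if $\bT-\bl$ is not Fredholm;
\item the point spectrum $\sigma_p(\bT)$ if $H^0(\bT-\bl)\ne0$;
\item $\sigma_{\delta,k}(\bT)$ if $H^q(\bT-\bl)\ne0$ for some $q\ge d-k$;
\item $\sigma_{\pi,k}(\bT)$ if $H^q(\bT-\bl)\ne0$ for some $q\le k$, or if $H^{k+1}(\bT-\bl)$ is not Hausdorff.
\end{itemize}
The last two are S\l odkowski's spectra \cite{Slo}. The left, right and Harte spectra are $\sigma_\ell:=\sigma_{\pi,0}$, $\sigma_r:=\sigma_{\delta,0}$ and $\sigma_H:=\sigma_\ell\cup\sigma_r$. From the definitions,
\begin{equation}\label{chain}
\sigma_\ell\subseteq\sigma_{\pi,k}\subseteq\sigma_T,\qquad\sigma_r\subseteq\sigma_{\delta,k}\subseteq\sigma_T .
\end{equation}
The relations $E_j^*E_i+E_iE_j^*=\delta_{ij}I$ give
\[
(I\otimes E_j^*)D_{\bT-\bl}+D_{\bT-\bl}(I\otimes E_j^*)=(T_j-\lambda_j)\otimes I.
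\]
Hence $T_j$ acts on each $H^q(\bT-\bl)$ as the scalar $\lambda_j$.

\section{The Spectral Picture of the Generalized Spherical Aluthge Transform}\label{SpecPic}

In this section $\bT$ is commuting, $0<t\le1$ and $\bS:=\Delta_t(\bT)$. We take from \cite{BCLY0,BCLY} the factorization
\[
T_i=A_iB,\qquad S_i=BA_i,\qquad\text{where }A_i:=V_iP^{1-t},\quad B:=P^t,
\]
and the idea of treating the origin separately. The operator $V_iPV_j-V_jPV_i$ is zero, because it annihilates both $\Ran P$ and $\ker P$. Therefore $A_iBA_j=A_jBA_i$. It follows that $\bS$ is commuting and that
\begin{equation}\label{intertwine}
BT_i=S_iB,\qquad A_jS_i=T_iA_j\qquad(1\le i,j\le d).
\end{equation}

The first lemma takes the place of the theorems on criss--cross commuting tuples \cite{Li,BenZe} quoted in \cite{BCLY}.

\begin{lemma}\label{away}
If $\bl\ne\bz$, or if $P$ is invertible, then $H^q(\bT-\bl)$ and $H^q(\bS-\bl)$ are topologically isomorphic for every $q$.
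\end{lemma}

\begin{proof}
By \eqref{intertwine}, $B$ and $A_j$ induce continuous maps between these spaces, in opposite directions. Their two composites are induced by $T_j$ and $S_j$, so both equal $\lambda_j$ times the identity. Thus the map induced by $B$ has a continuous inverse, induced by $\lambda_j^{-1}A_j$ if $\lambda_j\ne0$, and by $B^{-1}$ if $P$ is invertible.
\end{proof}

\begin{lemma}\label{origin}
Suppose that $P$ is not invertible. Then $\bz\in\sigma_\ell(\bT)\cap\sigma_r(\bS)$, and $\bz\in\sigma_\ell(\bS)$ if $t<1$. Also, $\bz\in\sigma_p(\bT)$ if and only if $\bz\in\sigma_p(\bS)$.
\end{lemma}

\begin{proof}
For $s>0$, the positive operator $P^s$ is neither bounded below nor onto. The first sentence now follows from
\begin{equation}\label{three}
\|\bT x\|=\|Px\|,\qquad\sum_iS_i\cH\subseteq\Ran P^t,\qquad\|\bS x\|\le\|P\|^t\|P^{1-t}x\|.
\end{equation}
The columns $\bT$ and $\bV$ have kernel $\ker P$, and the column $\bS=P^t\bV P^{1-t}$ vanishes on $\ker P$. If $\ker P=0$, all three factors of $\bS$ are injective. This proves the last assertion.
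\end{proof}

\begin{lemma}\label{fredholm}
If one of $\bT$, $\bS$ is Fredholm, then both are, and $\ind\bT=\ind\bS$.
\end{lemma}

\begin{proof}
Recall that an operator range of finite codimension in a Hilbert space is closed. By \eqref{three}, if $\bT$ is Fredholm then $P$ has finite dimensional kernel and closed range, and if $\bS$ is Fredholm then $\Ran P^t$ has finite codimension. In either case the positive operator $B$ is Fredholm. Put $N:=\ker B$ and $R:=\Ran B$. Since $T_iN=0$ and $S_i\cH\subseteq R$, we have exact sequences of complexes
\begin{gather*}
0\to K(\bz,N)\to K(\bT,\cH)\xrightarrow{\,B\,}K(\bS,R)\to0,\\
0\to K(\bS,R)\to K(\bS,\cH)\to K(\bz,\cH/R)\to0 .
\end{gather*}
The complexes $K(\bz,N)$ and $K(\bz,\cH/R)$ are finite dimensional. Their Euler characteristics vanish, since $\sum_q(-1)^q\binom dq=0$. The two long exact cohomology sequences give the conclusion.
\end{proof}

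\begin{proof}[Proof of Theorem \ref{picture}]
By Lemma \ref{away}, it suffices to examine $\bl=\bz$ when $P$ is not invertible. Lemma \ref{origin} and \eqref{chain} then place $\bz$ in the Taylor and Harte spectra of both tuples, in $\sigma_{\pi,k}(\bT)$, in $\sigma_{\delta,k}(\bS)$ and, if $t<1$, in $\sigma_{\pi,k}(\bS)$. Lemma \ref{origin} also settles the point spectrum, and Lemma \ref{fredholm} settles the essential spectrum and the index.
\end{proof}

\section{Joint Spectral Radius of the Generalized Spherical Aluthge Transform}\label{JointSpecRad}

We first note that neither endpoint can be allowed in Theorem \ref{main}.

\begin{example}[{cf. \cite[Example 4.1]{BCLY}}]
For $T=\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$ we have $\Delta_0(T)=T$, $\Delta_1(T)=T^*$ and $\Delta_1(T^*)=T$. So for $t=0$ and $t=1$ every iterate has norm $2$, while $r(T)=\sqrt2$. \qed
\end{example}

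In the next two lemmas $\bT$ is any $d$--tuple, commuting or not, and $0\le t\le1$. We write $\Delta:=\Delta_t$ and $\theta:=t(1-t)$. The first lemma is the easy half of the formula (cf. \cite[Theorem 1.7]{BCLY}).

\begin{lemma}\label{easy}
$r(\bT)\le r(\Delta(\bT))\le\|\Delta(\bT)\|_2\le\|\bT\|_2$.
\end{lemma}

\begin{proof}
By \eqref{powers}, $\bT^{k+1}=\bV P^{1-t}\Delta(\bT)^kP^t$, so $\|\bT^{k+1}\|_2\le\|P\|\,\|\Delta(\bT)^k\|_2$. Taking $k$--th roots and letting $k\to\infty$ gives the first inequality. The second holds for every tuple. Finally, $\|P^t\bV P^{1-t}\|_2\le\|P\|^t\|P\|^{1-t}=\|\bT\|_2$.
\end{proof}

\begin{lemma}\label{key}
For every $k\ge1$,
\[
\|\Delta(\bT)^k\|_2^2\le\theta\,\|\bT^{k-1}\|_2^2+(1-2\theta)\,\|\bT^k\|_2^2+\theta\,\|\bT^{k+1}\|_2^2 .
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$ and $x\ge0$ we have $x^s\le1-s+sx$, and so $P^{2s}\le(1-s)I+sP^2$. Let $\bX$ be any column. Inserting this inequality in $\sum_iX_i^*P^{2s}X_i$ and in $\bX P^{2s}\bX^*$ and taking norms, we obtain
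\begin{align*}
\|P^s\bX\|_2^2&\le(1-s)\|\bX\|_2^2+s\|P\bX\|_2^2,\\
\|\bX P^s\|_2^2&\le(1-s)\|\bX\|_2^2+s\|\bX P\|_2^2 .
\end{align*}
By \eqref{powers}, $\Delta(\bT)^k=P^t\bY P^{1-t}$ with $\bY:=\bT^{k-1}\bV$. The first estimate with $s=t$, followed by the second with $s=1-t$, gives
\begin{align*}
\|\Delta(\bT)^k\|_2^2&\le(1-t)\|\bY P^{1-t}\|_2^2+t\|P\bY P^{1-t}\|_2^2\\
&\le\theta\|\bY\|_2^2+(1-t)^2\|\bY P\|_2^2+t^2\|P\bY\|_2^2+\theta\|P\bY P\|_2^2 .
\end{align*}
Now $(1-t)^2+t^2=1-2\theta$ and $\bY P=\bT^k$, and \eqref{norms} shows that
\[
\|\bY\|_2\le\|\bT^{k-1}\|_2,\quad\|P\bY\|_2=\|\bT^k\bV\|_2\le\|\bT^k\|_2,\quad\|P\bY P\|_2=\|\bT^{k+1}\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{MS}, $r_T(\bT)=r(\bT)$. By Lemma \ref{easy}, the numbers $a_n:=\|\Delta^{(n)}(\bT)\|_2$ $(n\ge0)$ are non-increasing and at least $r(\bT)$. So \eqref{formula} follows from \eqref{estimate} on letting $n\to\infty$ and then $\rho\downarrow r(\bT)$.

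To prove \eqref{estimate} we may take $\rho=1$, because $\Delta(\bT/\rho)=\Delta(\bT)/\rho$. Then $r(\bT)<1$, so $F(\bT)=\sum_{k\ge1}\|\bT^k\|_2^2$ is finite. Summing Lemma \ref{key} over $k\ge1$ gives
\[
F(\Delta(\bT))\le\theta\bigl(1+F(\bT)\bigr)+(1-2\theta)F(\bT)+\theta\bigl(F(\bT)-\|\bT\|_2^2\bigr),
\]
which is \eqref{descent}. In particular $F(\Delta(\bT))$ is finite, and we may iterate:
\[
0\le F(\Delta^{(n)}(\bT))\le F(\bT)-\theta\sum_{j=0}^{n-1}(a_j^2-1)\le F(\bT)-n\theta\,(a_n^2-1).
\]
Since $\theta>0$, we conclude that $a_n^2\le1+F(\bT)/(n\theta)$.
\end{proof}

\begin{remark}
The column $\bY$ and the bounds on its four norms come from \cite[Lemmas 4.3 and 4.4]{FeYa}, which follow \cite{Wang}. There, for $t=\frac12$, the inequalities of McIntosh and Heinz turn these bounds into
\[
\|\Delta(\bT)^k\|_2\le\|\bT^k\|_2\quad\text{and}\quad\|\Delta(\bT)^k\|_2^2\le\|\bT^{k-1}\|_2\|\bT^{k+1}\|_2 .
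\]
Lemma \ref{key} is a weaker, additive substitute for this pair. It is elementary because the two fractional powers are removed one at a time, and it suffices because it can be summed. The series $F(\bT)$ is a scalar relative of the series $\sum_kT^{*k}T^k$ in G.-C. Rota's similarity theorem \cite{Rota}. We are not aware of an earlier occurrence of \eqref{descent} or \eqref{estimate}. \qed
\end{remark}

\begin{remark}
Commutativity was used only to identify $r_T(\bT)$ with $r(\bT)$. Hence Theorem \ref{main} holds for every $d$--tuple, with $r(\bT)$ in place of $r_T(\bT)$. \qed
\end{remark}

\begin{remark}
Suppose that $r:=r(\bT)>0$ and that $\|\bT^k\|_2\le Mr^k$ for all $k$. Taking $\rho^2=r^2(1+M/\sqrt{n\theta})$ in \eqref{estimate} and summing the geometric series, we get
\[
r\le\|\Delta_t^{(n)}(\bT)\|_2\le r\Bigl(1+\frac{M}{\sqrt{n\,t(1-t)}}\Bigr).
\]
The order $n^{-1/2}$ is sharp. Let $W$ be the bilateral shift with weights $w_0=2$ and $w_j=1$ for $j\ne0$, so that $r=1$ and $M=2$. Since $\Delta_t$ replaces $w_j$ by $w_j^{1-t}w_{j+1}^t$, Stirling's formula gives
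\[
\log_2\|\Delta_t^{(n)}(W)\|=\max_j\binom nj t^j(1-t)^{n-j}\sim\frac{1}{\sqrt{2\pi n\,t(1-t)}}.
\]
\end{remark}

\end{document}
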